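\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sO}{\mathcal O}

\begin{document}

\title{Open equivalence relations and effective descent of \'etale morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rydh's theorem that \'etale morphisms descend
effectively along quasi-compact universally subtrusive morphisms and along
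universally open surjections. Flatification, fppf descent, proper base change
and induction on dimension are replaced by one proposition on open equivalence
relations, which follows from Zariski's connectedness theorem by linear
algebra. A further page gives Gabber's extension to universal submersions.
\end{abstract}

\maketitle

\section*{Introduction}

\'Etale morphisms resemble local homeomorphisms, so one expects them to descend
along morphisms that are quotient maps after every base change. Grothendieck
showed that maps between \'etale schemes descend in this generality, and that
descent data are effective in several special cases \cite[Exp.~IX]{sga1}. The
general effectiveness theorem is due to Rydh \cite[Thms.~5.17 and 5.19]{rydh}.
It concerns \'etale morphisms of algebraic spaces and has two parts.
\begin{itemize}
\item Quasi-compact \'etale morphisms descend effectively along every
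quasi-compact universally subtrusive morphism.
\item All \'etale morphisms descend effectively along universally open
surjections, along finitely presented universally closed surjections, and along
finitely presented universally subtrusive morphisms.
\end{itemize}
We prove both parts by a single argument, cf.\ Theorem~\ref{T:main} and
Corollary~\ref{C:rydh}.

Rydh reduces to morphisms of finite presentation and refines these into a flat
and a proper morphism, using the flatification theorem of Raynaud and Gruson
and the total integral closure. The flat morphism is handled by fppf descent
for algebraic spaces. The proper one is handled by noetherian approximation,
induction on dimension and proper base change in degree zero. The second part
of the theorem needs another structure theorem and a gluing argument.

Later work has enlarged the class of coverings. Bhatt and Mathew reach
arc-covers, under finiteness conditions, by a criterion that takes descent
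along the coverings above as input \cite[Thm.~5.6]{bm}. Gabber proved that all
\'etale sheaves descend along quasi-compact universal submersions; his proof is
presented by Hansen and Scholze \cite[Thm.~5.4]{hs}. Thus our descent
statements are known, and the contribution is the proof.

\subsection*{Open equivalence relations}
Effectiveness amounts to extending a section $a$ from the closed point of a
strictly henselian local scheme. On the covering this is easy: $a$ extends to a
section $\sigma$ on a neighborhood $T$ of the closed fiber, and $T$ still
covers the base. The pairs of points at which $\sigma$ takes the same value
form an open equivalence relation on $T$ containing the closed fiber.
Proposition~\ref{P:key} says that such a relation identifies any two points
with the same image in the base, so $\sigma$ descends. The reason is that two
inequivalent points would split a connected space of valuation rings into two
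open pieces.

No induction occurs, and neither the base nor the covering is modified
birationally. Beyond the foundations listed below, we use only Zariski's
connectedness theorem for projective morphisms of noetherian schemes. That
theorem already underlies proper base change in degree zero.

\subsection*{Sources of the method}
Proposition~\ref{P:key}, and its use to extend sections in one step, appear to
be new. The connectedness of the space of valuation rings is a theorem of
Heinzer, Loper, Olberding and Toeniskoetter \cite{hlot}; we include a short
derivation. We claim no novelty for the formal part of \S\ref{S:descent}, in
which a descent datum becomes a functor on all $S$-schemes and the question is
reduced to strictly henselian rings. As we recall it, the proof in \cite{hs}
begins in the same way and continues within the theory of finitary arc-sheaves
of \cite{bm}. That description is from memory, and we have not seen Gabber's
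original letter. Section~\ref{S:submersions}, which recovers his theorem, is
not needed for Rydh's.

\subsection*{Terminology and assumptions}
We write $T_Z=T\times_S Z$, and $F(B)=F(\Spec B)$ for a functor $F$. A
\emph{universal submersion} is a morphism all of whose base changes are
topological quotient maps. A valuation ring $V$ \emph{dominates} a local ring
$A$ if it comes with a local homomorphism $A\to V$, not necessarily injective.
Every local subring of a field $K$ is dominated by a valuation ring of $K$.
Torsion-free modules over a valuation ring are flat, and the finitely generated
ones are free.

An \emph{\'etale space} over $S$ is an algebraic space $X$ \'etale over $S$,
with no separation assumption. Its diagonal and its sections are open
immersions, and $B\mapsto X(B)$ commutes with filtered colimits. \'Etale spaces
over $S$ are equivalent to sheaves of sets on the small \'etale site,
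compatibly with pull-back \cite[Ch.~V, Thm.~1.5]{milne}. The stalk at a
geometric point $\Spec\Omega\to S$ is $X(\Omega)$, and isomorphisms are
detected on stalks. Over an algebraically closed field, an \'etale space is a
disjoint union of points.

\section{Lifting specializations}

In this section we record the two elementary facts about coverings that we
need.

\begin{definition}
A quasi-compact morphism $T\to S$ is a \emph{v-cover} if, for every $S$-scheme
$Z$, each specialization $z'\rightsquigarrow z$ in $Z$ is the image of a
specialization in $T_Z$. We allow $z'=z$. A valuation ring $V$ over $S$
\emph{lifts to $T$} if some point of the generic fiber of $T_V\to\Spec V$
specializes to a point of the closed fiber.
\end{definition}

\begin{remark}\label{R:examples}
A quasi-compact universally subtrusive morphism is a v-cover by definition
\cite[Def.~2.2]{rydh}. A quasi-compact surjection is also a v-cover if it is
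flat, universally closed or universally open. In the flat case, use going down.
In the closed case, take the closure of a point over $z'$. In the open case,
take a point $x$ over $z$. Every affine neighborhood of $x$ meets the fiber
over $z'$. As a filtered colimit of non-zero rings is non-zero, so does
$\Spec\sO_x$.
\end{remark}

\begin{lemma}\label{L:submersive}
A v-cover is a universal submersion.
\end{lemma}
\begin{proof}
V-covers are surjective and stable under base change. A subset with closed
preimage is stable under specialization and is the image of a quasi-compact
morphism. Such a subset is closed \cite[Lem.~II.4.5]{hartshorne}.
\end{proof}

\begin{lemma}\label{L:dominating}
Let $A$ be a local ring and $T\to\Spec A$ a quasi-compact morphism. If every
valuation ring dominating $A$ lifts to $T$, then $T\to\Spec A$ is a v-cover.
\end{lemma}
\begin{proof}
Every specialization in a scheme is the image of the generic and closed points
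of the spectrum of a valuation ring. So it suffices to lift an arbitrary
valuation ring $V$ over $A$. Choose a valuation ring of $V/\m_V$ dominating the
image of $A$, and let $W\subseteq V$ be its preimage. Then $W$ is a valuation
ring dominating $A$, and $V=W_\p$ for $\p=\m_V$. By hypothesis, some integral
closed subscheme of $T_W$ meets both the generic and the closed fiber. It is
flat over $W$, so by going down it meets the fiber over $\p$. Hence $V$ lifts.
\end{proof}

\section{Open equivalence relations}

This section contains the whole geometric content of the proof. We use the
following classical result.

\begin{theorem}[{Zariski, \cite[Thm.~III.5.2, Cor.~III.11.3]{hartshorne}}]
\label{T:zariski}
Let $X$ be a projective scheme over a noetherian ring $C$. Then
$\Gamma(X,\sO_X)$ is a finite $C$-algebra. If it equals $C$, the fibers of
$X\to\Spec C$ are connected.
\end{theorem}

Let $(A,\m)$ be a local ring and $A\to K$ a homomorphism to a field. We write
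$\Val(K/A)$ for the set of valuation rings of $K$ that dominate the image of
$A$. For a finite set $E\subseteq K$, let $U(E)$ be the set of valuation rings
of $K$ containing $E$. The traces of the $U(E)$ form a basis of the topology of
$\Val(K/A)$.

\begin{lemma}[{cf.\ \cite[Thm.~1.1]{hlot}}]\label{L:connected}
If $A$ is henselian, then $\Val(K/A)$ is connected.
\end{lemma}
\begin{proof}
The integral closure of the image of $A$ in $K$ is a domain integral over a
henselian local ring, hence local. Replacing $A$ with it does not change
$Y=\Val(K/A)$. So let $A\subseteq K$ be local and integrally closed in $K$.

The valuation rings of $K$ form a closed subset of the compact space
$\{0,1\}^K$. In this finer topology, the conditions $t\in V$ and $t\in\m_V$ are
open and closed. For a subring $C\subseteq A$, the set
\[
Y_C=\{V : C\subseteq V,\ \m_V\cap C=\m\cap C\}
\]
is therefore compact, and $Y$ is the filtered intersection of the $Y_C$ with
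$C$ finitely generated.

Suppose that $Y$ is the disjoint union of two non-empty open sets. By
compactness these are $Y\cap U_1$ and $Y\cap U_2$, where each $U_i$ is a finite
union of sets $U(E)$. By compactness again, there is a finitely generated $C$
such that each $V\in Y_C$ lies in exactly one $U_i$. Let $t_1,\dots,t_n$ be the
elements of these sets $E$, and let $X\subseteq(\mathbb P^1_C)^n$ be the
reduced closure of the $K$-point $(t_1,\dots,t_n)$. The ring
$\Gamma(X,\sO_X)\subseteq K$ is finite over $C$, so it lies in $A$. Replace $C$
with this ring. Then the fiber $X_0$ over $\m\cap C$ is connected, by
Theorem~\ref{T:zariski}.

Each $V\in Y_C$ has a center on $X$, lying in $X_0$. Each $x\in X_0$ is such a
center: take $V$ dominating $\sO_{X,x}$. Moreover, $t_j\in V$ if and only if
the $j$th coordinate of the center is not $\infty$. So $U_1$ and $U_2$
partition $X_0$ into two non-empty open sets, a contradiction.
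\end{proof}

\begin{proposition}\label{P:key}
Let $(A,\m)$ be a henselian local ring, $S=\Spec A$, and $T=\Spec B$ an affine
$S$-scheme. Assume that every maximal ideal of $B$ contains $\m B$, and that
every valuation ring dominating $A$ lifts to $T$. Let $R\subseteq T\times_S T$
be an open subscheme containing the closed fiber, such that $R(L)$ is an
equivalence relation on $T(L)$ for every field $L$ over $A$. Then
$R=T\times_S T$.
\end{proposition}
\begin{proof}
The complement of $R$ is closed and misses the closed fiber, so its ideal and
$\m(B\otimes_A B)$ generate the unit ideal. Hence there is a function
\[
h=\sum_{j=1}^n m_j\, b_j\otimes c_j,\qquad m_j\in\m,\quad b_j,c_j\in B,
\]
with value $1$ at every point outside $R$.

Suppose that $R\neq T\times_S T$. Then there are an algebraically closed field
$K$ over $A$ and inequivalent points $t_1,t_2\in T(K)$. Let $T_1$ be the
preimage of $R$ under $(t_1,\mathrm{id})\colon T_K\to T\times_S T$, and let
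$T_2$ be its complement in $T_K$. Thus $t_i\in T_i$. For $x\in T_1$ and
$y\in T_2$, transitivity shows that the image of $\Spec(k(x)\otimes_K k(y))$ in
$T\times_S T$ misses $R$. This tensor product is reduced because $K$ is
algebraically closed. Therefore
\begin{equation}\label{E:identity}
\sum_j m_j\, b_j(x)\otimes c_j(y)=1\quad\text{in } k(x)\otimes_K k(y).
\end{equation}

For $i=1,2$, let $Y_i$ be the set of $V\in\Val(K/A)$ for which there are a
point $x\in T_i$ and a $K$-\emph{linear} map $\lambda\colon k(x)\to K$ with
\[
\lambda(1)=1,\qquad \lambda(b_j(x))\in V,\qquad \lambda(c_j(x))\in V
\qquad\text{for all } j.
\]
We call $(x,\lambda)$ a witness for $V$. The following four statements
contradict Lemma~\ref{L:connected}.

\emph{Each $Y_i$ is open.} A witness for $V$ is a witness for every valuation
ring containing the same $2n$ elements of $K$.

\emph{Each $Y_i$ is non-empty.} Take a valuation ring $V$ of $K$ dominating the
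localization of $t_i(B)\subseteq K$ at a maximal ideal. That ideal contains the
image of $\m$, so $V\in\Val(K/A)$. The pair $(t_i,\mathrm{id}_K)$ is a witness.

\emph{The $Y_i$ are disjoint.} Let $(x,\lambda)$ and $(y,\mu)$ be witnesses for
the same $V$, with $x\in T_1$ and $y\in T_2$. Applying $\lambda\otimes\mu$
to~\eqref{E:identity} gives $1\in\m V\subseteq\m_V$, which is absurd.

\emph{The $Y_i$ cover $\Val(K/A)$.} Let $V\in\Val(K/A)$. Since $V$ lifts to
$T$, there is a point $x\in T_K$ such that the image $D$ of $B\otimes_A V$ in
$k(x)$ satisfies $\m_V D\neq D$. Let $N\subseteq D$ be the $V$-submodule
generated by $1$, the $b_j(x)$ and the $c_j(x)$. It is finitely generated and
torsion-free, hence free. As $1\notin\m_V N$, some coordinate of $1$ in a basis
of $N$ is a unit. Rescaling this coordinate gives a $V$-linear map
$\lambda\colon N\to V$ with $\lambda(1)=1$. Extend it $K$-linearly to
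$N\otimes_V K\subseteq k(x)$, and then to $k(x)$. Then $(x,\lambda)$ is a
witness for $V$, and $x$ lies in $T_1$ or in $T_2$.
\end{proof}

\section{Effective descent}\label{S:descent}

We first attach a functor to a descent datum and establish its formal
properties. We then compute its stalks with Proposition~\ref{P:key}.

\begin{lemma}[{cf.\ \cite[Exp.~IX, \S3]{sga1}}]\label{L:sections}
Let $X$ be an \'etale space over $Z$ and $Z'\to Z$ a universal submersion. Then
$X(Z)\to X(Z')\rightrightarrows X(Z'\times_Z Z')$ is exact.
\end{lemma}
\begin{proof}
A section of $X$ is the same as an open subspace $\Gamma\subseteq X$ such that
$\Gamma\to Z$ is an isomorphism. This condition is tested on stalks, hence
after any surjective base change. The map $X_{Z'}\to X$ is a quotient map, as
one sees on an \'etale presentation of $X$. So the open subspaces of $X$
correspond to those of $X_{Z'}$ whose two pull-backs to $X_{Z'\times_Z Z'}$
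agree.
\end{proof}

\begin{notation}\label{N:setup}
Let $f\colon S'\to S$ be a morphism of schemes. A \emph{chart} over an affine
open $S_0\subseteq S$ is an affine scheme $P$ with a morphism
$P\to f^{-1}(S_0)$ such that $P\to S_0$ is a universal submersion. We assume
that there is a chart over every $S_0$. In particular, $f$ is a universal
submersion.

Let $X'$ be an \'etale space over $S'$ with a descent datum
$\varphi\colon\pi_1^*X'\to\pi_2^*X'$ over $S'\times_S S'$. For an $S$-scheme
$T$, put $T'=T\times_S S'$ and
\[
F(T)=\{x\in X'(T') : \varphi(\pi_1^*x)=\pi_2^*x\}.
\]
If $T$ is an $S'$-scheme, then restriction to the graph $T\to T'$ is a
bijection $F(T)\to X'(T)$. Its inverse is transport by $\varphi$, which lands
in $F(T)$ by the cocycle condition. We therefore identify $F$ with $X'$ on
$S'$-schemes. The inclusion $F(T)\subseteq X'(T')=F(T')$ is then pull-back.
\end{notation}

\begin{lemma}\label{L:formal}
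The functor $F$ has the following properties.
\begin{enumerate}
\item It takes disjoint unions to products, and
$F(T)\to F(T_1)\rightrightarrows F(T_1\times_T T_1)$ is exact for every
universal submersion $T_1\to T$.
\item For $a,b\in F(T)$ there is an open $E\subseteq T$ such that $a$ and $b$
agree on a $T$-scheme $Z$ if and only if $Z\to T$ factors through $E$.
\item On algebras over an affine open $S_0\subseteq S$, it commutes with
filtered colimits.
\item Let $\Spec\Omega\to S'$ be a geometric point whose composite with $f$
factors through a separably closed subfield $k\subseteq\Omega$. Then
$F(k)\to F(\Omega)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{L:sections}, $F$ is an equalizer of two functors with these
properties.

(ii) As $X'$ has open diagonal, there is such an open $E'\subseteq T'$ for the
images of $a$ and $b$ in $X'(T')$. Its two preimages in $T'\times_T T'$
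coincide, since each is the locus where $a$ and $b$ agree. So $E'$ is the
preimage of an open $E\subseteq T$. This $E$ works because $F(Z)\to F(Z')$ is
injective and $Z'\to Z$ is surjective.

(iii) Let $P$ be a chart over $S_0$. By (i), $F(T)$ is the equalizer of
$X'(T\times_{S_0}P)\rightrightarrows X'(T\times_{S_0}P\times_{S_0}P)$. For
affine $T$, both terms commute with filtered colimits of rings, and so does
their equalizer.

(iv) By (i), we must show that the two pull-backs of any $a\in F(\Omega)$ to
$\Omega\otimes_k\Omega$ agree. View this ring as an $\Omega$-algebra through
the first factor. On $\Omega$-schemes, $F$ is a disjoint union of points. The
scheme $\Spec(\Omega\otimes_k\Omega)$ is connected because $k$ is separably
closed. The two pull-backs agree at the diagonal point, hence everywhere.
\end{proof}

Let $(A,\m,k)$ be a local ring over $S$ and let $a\in F(k)$. A \emph{partial
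extension} of $a$ is an $A$-algebra $B$ together with a section
$\sigma\in F(B)$ that agrees with $a$ in $F(B/\m B)$.

\begin{lemma}\label{L:extend}
Let $A$ be henselian. Suppose that $a$ has a partial extension $(B,\sigma)$
such that every valuation ring dominating $A$ lifts to $\Spec B$. Then $a$ is
the image of an element of $F(A)$.
\end{lemma}
\begin{proof}
Replace $B$ with $(1+\m B)^{-1}B$. This keeps the closed fiber and all its
generizations, so the hypotheses persist. Now every maximal ideal of $B$
contains $\m B$.

Let $T=\Spec B$, and let $R\subseteq T\times_A T$ be the open locus where the
two pull-backs of $\sigma$ agree. It is an equivalence relation. It contains
the closed fiber, because there $\sigma$ comes from $F(k)$. By
Proposition~\ref{P:key}, $R=T\times_A T$. By Lemmas~\ref{L:dominating}
and~\ref{L:submersive}, $T\to\Spec A$ is a universal submersion. So $\sigma$
descends to $F(A)$ by Lemma~\ref{L:formal}(i). The descended section agrees
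with $a$ on the non-empty $k$-scheme $\Spec(B/\m B)$, hence on $\Spec k$ by
Lemma~\ref{L:formal}(ii).
\end{proof}

\begin{proposition}\label{P:stalk}
Let $(A,\m,k)$ be a henselian local ring over an affine open $S_0\subseteq S$,
and let $P$ be a chart over $S_0$. If $Q=P\times_{S_0}\Spec A\to\Spec A$ is a
v-cover, then $F(A)\to F(k)$ is bijective.
\end{proposition}
\begin{proof}
Injectivity follows from Lemma~\ref{L:formal}(ii), as the closed point of
$\Spec A$ has no proper open neighborhood.

Let $a\in F(k)$ and let $Q_0\subseteq Q$ be the closed fiber. Then $a$ gives a
section of $X'_Q=X'\times_{S'}Q$ over $Q_0$. Its image $a(Q_0)$ is
quasi-compact and open in the closed subspace $X'_{Q_0}$. Choose an open
$W\subseteq X'_Q$ with $W\cap X'_{Q_0}=a(Q_0)$, and an \'etale morphism
$\sigma\colon\Spec B\to W$ whose image contains $a(Q_0)$. Then
$\sigma\in X'(B)=F(B)$ is a partial extension of $a$.

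Every valuation ring dominating $A$ lifts to $Q$, and the special point of such
a lift lies over $Q_0$. As $\Spec B\to Q$ is flat and its image contains $Q_0$,
the valuation ring lifts to $\Spec B$ by going down. Now apply
Lemma~\ref{L:extend}.
\end{proof}

\begin{theorem}\label{T:main}
Let $f\colon S'\to S$ be a morphism of schemes. Assume that over every affine
open $S_0\subseteq S$ there is a chart $P$ such that $P\to S_0$ is a v-cover.
Then pull-back is an equivalence from \'etale spaces over $S$ to \'etale spaces
over $S'$ with a descent datum.
\end{theorem}
\begin{proof}
Given $(X',\varphi)$, the restriction of $F$ to the small \'etale site of $S$
is a sheaf by Lemma~\ref{L:formal}(i). Let $X$ be the corresponding \'etale
space. If $(X',\varphi)$ is pulled back from $S$, this construction recovers
the original space, by Lemma~\ref{L:sections}.

In general, the inclusions $F(U)\subseteq X'(U')$ define a natural map
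$f^*X\to X'$ compatible with the descent data. It remains to see that this map
is bijective on stalks. Let $\Spec\Omega\to S'$ be a geometric point, and let
$A$ be the strict henselization of $S$ at its image, with residue field
$k\subseteq\Omega$. By Lemma~\ref{L:formal}(iii), the map on stalks is
\[
F(A)\longrightarrow F(k)\longrightarrow F(\Omega)=X'(\Omega).
\]
The first arrow is bijective by Proposition~\ref{P:stalk}, and the second by
Lemma~\ref{L:formal}(iv).
\end{proof}

\begin{corollary}[{\cite[Thms.~5.17 and 5.19]{rydh}}]\label{C:rydh}
Let $f\colon S'\to S$ be a morphism of schemes of one of the following kinds:
\begin{enumerate}
\item quasi-compact and universally subtrusive;
\item quasi-compact, universally closed and surjective;
\item universally open and surjective.
\end{enumerate}
Then $f$ is of effective descent for \'etale morphisms of algebraic spaces. If
$X'\to S'$ is quasi-compact, resp.\ quasi-separated, then so is the descended
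morphism $X\to S$.
\end{corollary}
\begin{proof}
Let $S_0\subseteq S$ be an affine open. In cases (i) and (ii), let $P$ be the
disjoint union of finitely many affine opens covering $f^{-1}(S_0)$. In case
(iii), take finitely many affine opens of $f^{-1}(S_0)$ whose images cover
$S_0$. By Remark~\ref{R:examples}, $P\to S_0$ is a v-cover, so
Theorem~\ref{T:main} applies.

If $X'\to S'$ is quasi-compact, then $X\times_S P$ is quasi-compact and
surjects onto $X\times_S S_0$. Hence $X\to S$ is quasi-compact. The same
argument, applied to the base changes of $X\to X\times_S X$ to affine schemes
over $S_0$, gives quasi-separatedness.
\end{proof}

\begin{remark}
In \cite{rydh}, the base schemes and all algebraic spaces are quasi-separated.
The last assertion of the corollary shows that descent stays within that
convention, so both of Rydh's theorems follow in full.
\end{remark}

\section{Universal submersions}\label{S:submersions}

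We now remove the v-cover hypothesis from Theorem~\ref{T:main}, keeping
Notation~\ref{N:setup}. Only the construction of the partial extension changes.
The covering by $V/\p$ and $V_\p$ and the use of ultraproducts are borrowed
from \cite{bm}, and we recall a Zorn argument of the kind below from \cite{hs}.

A valuation ring is \emph{absolutely integrally closed} (a.i.c.) if every monic
polynomial over it splits. Such a ring is henselian. The property passes to
quotients by primes, to localizations and to ultraproducts.

\begin{lemma}\label{L:valuation}
Let $V$ be an a.i.c.\ valuation ring over $S$ with residue field $\kappa$. Then
$F(V)\to F(\kappa)$ is surjective.
\end{lemma}
\begin{proof}
Suppose that $a\in F(\kappa)$ does not extend to $V$. By
Lemma~\ref{L:formal}(iii) and Zorn's lemma, there is a prime $\q$ maximal among
those for which $a$ does not extend to $V/\q$. Replace $V$ with $V/\q$. It is
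not a field.

Let $P$ be a chart over an affine open containing the image of $\Spec V$. Since
$P_V\to\Spec V$ is a quotient map, its generic fiber is not closed. That fiber
is the image of a quasi-compact morphism, so one of its points specializes to a
point over a prime $\p\neq0$. Then $P_{V_\p}$ has an integral closed subscheme
that is faithfully flat over $V_\p$, so $P_{V_\p}\to\Spec V_\p$ is a v-cover.

By maximality, $a$ extends to some $b\in F(V/\p)$. By
Proposition~\ref{P:stalk}, the image of $b$ in $F(k(\p))$ extends to some
$c\in F(V_\p)$. As $V/\p\otimes_V V_\p=k(\p)$, Lemma~\ref{L:formal}(i) glues
$b$ and $c$ to an extension of $a$ over $V$, a contradiction, provided that
$\Spec V/\p\amalg\Spec V_\p\to\Spec V$ is a universal submersion.

To check this, let $Z$ be a $V$-scheme and $E\subseteq Z$ a subset with closed
preimage. As in Lemma~\ref{L:submersive}, it suffices to show that $E$ is
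stable under specialization. Let $z'\rightsquigarrow z$ with $z'\in E$. If both
points lie over $\Spec V/\p$, or both over $\Spec V_\p$, then $z\in E$.
Otherwise $z'$ lies over a prime $\p'\subsetneq\p$, and $z$ over a prime
containing $\p$. The reduced closure of $z'$ is flat over $V/\p'$. Going down
gives $z'\rightsquigarrow z''\rightsquigarrow z$ with $z''$ over $\p$. Hence
$z''\in E$, and then $z\in E$.
\end{proof}

\begin{theorem}[{Gabber, cf.\ \cite[Thm.~5.4]{hs}}]
The conclusion of Theorem~\ref{T:main} holds whenever there is a chart over
every affine open of $S$.
\end{theorem}
\begin{proof}
Let $(A,\m,k)$ be a henselian local ring over $S$ and let $a\in F(k)$. By the
proofs of Proposition~\ref{P:stalk} and Theorem~\ref{T:main}, it suffices to
extend $a$ to $A$. Let $I$ be a set of representatives of the partial
extensions $(B,\sigma)$ of $a$ with $B$ finitely presented over $A$.

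Every a.i.c.\ valuation ring $V$ dominating $A$ receives an $A$-homomorphism
from a member of $I$. Indeed, the image of $a$ in $F(V/\m_V)$ extends to $V$ by
Lemma~\ref{L:valuation}. By Lemma~\ref{L:formal}(iii), this extension comes
from a section $\sigma\in F(B)$, for some $B\to V$ with $B$ finitely presented
over $A$. The locus in $\Spec(B/\m B)$ where $\sigma=a$ is open and contains
the image of the closed point of $\Spec V$. After inverting an element of $B$
that is a unit in $V$, the pair $(B,\sigma)$ is a partial extension.

Finitely many members of $I$ suffice for all such $V$. If not, choose for each
finite $J\subseteq I$ such a ring $V_J$ that receives no $A$-homomorphism from
a member of $J$. Choose an ultrafilter containing the sets $\{J:i\in J\}$ for
all $i\in I$. The ultraproduct of the $V_J$ is an a.i.c.\ valuation ring
dominating $A$, so it receives a homomorphism from some $i\in I$. By finite
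presentation, $i$ maps to $V_J$ for almost all $J$, and hence for some $J$
containing $i$. This is a contradiction.

The product of these finitely many members is a partial extension $(B,\sigma)$.
Every valuation ring dominating $A$ is dominated by an a.i.c.\ valuation ring
containing it, and therefore lifts to $\Spec B$. Lemma~\ref{L:extend} completes
the proof.
\end{proof}

\end{document}
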